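# Exact permanence and semicontinuity of the relative F-rational signature

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every Noetherian local ring $(R,\mathfrak m,k)$ of characteristic $p$ we find a finite extension $k\subseteq k_1\subseteq k^{1/p}$ with the following property: the relative $F$-rational signature is preserved by every flat local map $R\to S$ for which $(S/\mathfrak mS)\otimes_k k_1$ is regular. In particular, the $\Gamma$-construction preserves it exactly for all small $\Gamma$. We also prove that this invariant is lower semicontinuous on every J-2 ring, so the $F$-rational locus of every quasi-excellent ring is open. The analogous permanence and semicontinuity statements for the Hochster–Yao signature are false.

## 1. Introduction

Rings are Noetherian of prime characteristic $p$. The letters $q,q',Q$ denote powers of $p$, and $\ell$ denotes length. For a local ring $R$, the $F$-rational signature of Hochster–Yao [HY] and the relative $F$-rational signature of Smirnov–Tucker [ST] are
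$$s_{\rm rat}(R)=\inf_{I\subsetneq J}\big(e_{HK}(I)-e_{HK}(J)\big),\qquad s_{\rm rel}(R)=\inf_{I\subsetneq J}\frac{e_{HK}(I)-e_{HK}(J)}{\ell(J/I)},$$
where $I$ runs over parameter ideals. We allow $J$ to be the unit ideal, so both invariants equal $1$ for a field.

### Previous results

Smirnov and Tucker [ST] proved regular ascent and lower semicontinuity of $s_{\rm rel}$ in the $F$-finite case. The best general results are due to Lyu [L, Theorems 7.1–7.3].

1. If $R$ is of finite type over a complete local ring and $\mathfrak q\in\operatorname{Spec}R$, then $s_{\rm rel}(R_{\mathfrak q})=\sup_\Gamma s_{\rm rel}(R^\Gamma_{\mathfrak q^\Gamma})$. Here $R^\Gamma$ is the Hochster–Huneke $\Gamma$-construction, $\Gamma$ runs over the cofinite subsets of a $p$-basis of a coefficient field, and $\mathfrak q^\Gamma=\sqrt{\mathfrak qR^\Gamma}$.
2. Flat local maps with geometrically regular closed fibre preserve $s_{\rm rel}$.
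3. The function $\mathfrak p\mapsto s_{\rm rel}(R_{\mathfrak p})$ is lower semicontinuous if $R$ is of finite type over a local G-ring.

The recent paper [ST2] uses (1) in this approximate form. Lyu and Meng [LM] proved semicontinuity theorems for Hilbert–Kunz multiplicity and $F$-signature on excellent rings. They leave $s_{\rm rel}$ as a further problem, the difficulty being semicontinuity of the individual terms of the limit.

### New results

**Theorem A.** *Let $(R,\mathfrak m,k)$ be a local ring. There is a finite field extension $k\subseteq k_1\subseteq k^{1/p}$ such that*
$$s_{\rm rel}(S)=s_{\rm rel}(R)$$
*for every flat local map $R\to S$ for which $(S/\mathfrak mS)\otimes_kk_1$ is regular.*

This contains (2). When $[k:k^p]=\infty$, it replaces geometric regularity by regularity after one finite extension that depends only on $R$. One cannot always take $k_1=k$, by [QSS]. Theorem A also turns the supremum in (1) into an eventual equality.

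**Corollary A′.** *In the situation of (1), there is a cofinite $\Gamma_0$ such that $s_{\rm rel}(R^\Gamma_{\mathfrak q^\Gamma})=s_{\rm rel}(R_{\mathfrak q})$ for all cofinite $\Gamma\subseteq\Gamma_0$.*

A ring is *J-2* if every algebra of finite type over it has open regular locus. All quasi-excellent rings are J-2, including the rings in (3).

**Theorem B.** *If $R$ is J-2, then $\mathfrak p\mapsto s_{\rm rel}(R_{\mathfrak p})$ is lower semicontinuous on $\operatorname{Spec}R$. Conversely, if $\dim R<\infty$ and $s_{\rm rel}$ is lower semicontinuous on the spectrum of every finite $R$-algebra, then $R$ is J-2.*

**Corollary B′.** *The $F$-rational locus of every quasi-excellent ring is open.*

Vélez [V] proved this openness for $F$-finite rings and for rings of finite type over an excellent local ring.

Our last result answers the questions on $s_{\rm rat}$ left open in [L, §8].

**Theorem C.** *In every characteristic $p$, there are examples of each of the following:*

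- *(a) a finite étale local map along which $s_{\rm rat}$ strictly decreases;*
- *(b) an algebra $R$ of finite type over a field, a $p$-basis of that field, and a prime $\mathfrak q$ with $s_{\rm rat}(R_{\mathfrak q})>\sup_\Gamma s_{\rm rat}(R^\Gamma_{\mathfrak q^\Gamma})$;*
- *(c) an algebra of finite type over $\mathbf F_p$ on which $s_{\rm rat}$ is not lower semicontinuous.*

### Method

Section 3 expresses the terms of the limit defining $s_{\rm rel}$ through one linear algebra problem over $R/\mathfrak p$. This proves Theorem B, and Theorem A up to an error $\varepsilon$. Section 4 removes the error by a stabilization argument for subspaces of the socle. Section 5 gives the examples.

Several ingredients come from earlier work. The use of Grassmannians is from [ST], and the submodular inequality is from [L, Lemma 4.1]. Controlling convergence by a Cohen–Gabber discriminant follows [HH90] and [LM]. Our examples are twisted forms of Veronese rings; the two-dimensional untwisted case is computed in [HY].

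## 2. Preliminaries

We use the following known facts about a local ring $(R,\mathfrak m)$.

- **(F1)** Both signatures are unchanged by completion. If $s_{\rm rel}(R)>0$, then $R$ and $\widehat R$ are $F$-rational, and $\widehat R$ is a Cohen–Macaulay normal domain. An excellent $F$-rational local ring has $s_{\rm rel}>0$. See [ST, Proposition 2.1, Corollary 3.7] and [HH94, Theorem 4.2].
- **(F2)** If $R$ is Cohen–Macaulay, both infima can be computed using any one parameter ideal $I$ and only the ideals $I\subsetneq J\subseteq I:\mathfrak m$. For $s_{\rm rat}$ one may also require $\ell(J/I)=1$. See [ST, Corollary 3.7] and [HY, Theorem 2.5].
- **(F3)** $s_{\rm rel}(R)\le s_{\rm rel}(R_{\mathfrak p})$ for every prime $\mathfrak p$ [ST, §3].

If $R\to S$ is flat and local and $y=y_1,\dots,y_r\in S$ is a regular sequence on the closed fibre, then $S/(y)$ is flat over $R$ [Mat, Corollary to Theorem 22.5].

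Suppose the fibre is regular and $y$ lifts a regular system of parameters. Then $S/(y)^{[q]}$ is flat over $R$, with closed fibre of length $q^r$. Hence $J\mapsto JS+(y)$ preserves parameter ideals, colengths and Hilbert–Kunz multiplicities. For flat local maps with regular closed fibre we therefore have
$$s_{\rm rel}(S)\le s_{\rm rel}(R),\qquad s_{\rm rat}(S)\le s_{\rm rat}(R).\tag{2.1}$$

Differentials are taken over $\mathbf F_p$. A finite family $\lambda=(\lambda_i)$ in a local ring $F$ with residue field $L$ is *independent* if the $d\lambda_i$ are linearly independent in $\Omega_F\otimes L$. This depends only on $F$ modulo the square of its maximal ideal. In a field it is $p$-independence. For any ring $F$ write
$$F[\lambda^{1/q}]=F[T_i]_i/(T_i^q-\lambda_i)_i .$$

**Lemma 2.1.** *Let $F$ be local and $q>1$. Then $F[\lambda^{1/q}]$ is regular if and only if $F$ is regular and $\lambda$ is independent.*

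*Proof.* The ring $F[\lambda^{1/q}]$ is local and finite free over $F$. By flat descent we may assume $F$ regular. Let $(B,\mathfrak N,L')$ be the corresponding localization of $F[T]$.

The elements $T_i^q-\lambda_i$ form a regular sequence, so the quotient is regular exactly when they are linearly independent in $\mathfrak N/\mathfrak N^2$. This space injects into $\Omega_B\otimes L'$, because $L'$ is formally smooth over $\mathbf F_p$. The images are $-d\lambda_i$, and they lie in the direct summand $\Omega_F\otimes L'$. ∎

**Lemma 2.2.** *Let $S$ be complete local, let $F=S/\mathfrak a$ be regular local, and let $\lambda$ be independent in $F$. For any lifts $\tilde\lambda_i\in S$, there is a ring section $\tau:F\to S$ with $\tau(\lambda_i)=\tilde\lambda_i$.*

*Proof.* Write $F=L[[y]]$. The $\partial/\partial y_j$ and the coefficientwise extensions of derivations of $L$ together yield all linear functionals on $\Omega_F\otimes L=\Omega_L\oplus\bigoplus_j L\,dy_j$. So there are derivations $\partial_i:F\to F$ for which $(\partial_i\lambda_j)$ is invertible. We may assume $\partial_i\lambda_j=\delta_{ij}$.

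Suppose a section $\tau_n:F\to S/\mathfrak a^n$ with the required values is given. Lift it to a ring map $\tau':F\to S/\mathfrak a^{n+1}$, using formal smoothness on $L$, arbitrary lifts on $y$, and continuity. The errors $\epsilon_i=\tilde\lambda_i-\tau'(\lambda_i)$ lie in the square-zero ideal $\mathfrak a^n/\mathfrak a^{n+1}$. Therefore
$$\tau_{n+1}(a)=\tau'(a)+\sum_i\partial_i(a)\epsilon_i$$
is a ring map that lifts $\tau_n$ and has the required values. Pass to the limit. ∎

**Lemma 2.3.** *Let $P=L[[z_1,\dots,z_n]]$. Let $S$ be a local $P$-algebra with residue field $L$, free of rank $\mu$ over $P$. Suppose the discriminant $D$ of a basis has order at most $\Delta<\infty$. Then for every ideal $J\supseteq(z)S$,*
$$\big|q^{-n}\ell(S/J^{[q]})-e_{HK}(J)\big|\le\mu\Delta/q.$$

*Proof.* Base change to $\overline L[[z]]$ preserves the hypotheses and the lengths, so assume $L$ algebraically closed. The ring $S$ is reduced since $D\ne0$.

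Let $b_i$ be the basis and write $b_i^{q'}=\sum_j M_{ij}b_j$. Taking discriminants gives $D^{q'}=\det(M)^2D$. Thus the $b_i^{q'}$ are $P$-independent, and their span contains $D^{q'}S$. Equivalently,
$$DS^{1/q'}\subseteq P^{1/q'}\otimes_PS\subseteq S^{1/q'};$$
compare [HH90, Lemma 6.5].

The middle module is free of rank $q'^n$ over $S$. Inclusion and multiplication by $D$ give $S$-linear maps in both directions between it and $S^{1/q'}$. As $P$-modules, their cokernels are quotients of $(P/D)^{\mu q'^n}$. Reducing modulo $J^{[q]}$ gives
$$\big|\ell(S/J^{[qq']})-q'^n\ell(S/J^{[q]})\big|\le\mu q'^n\,\ell\big(P/(D,z_1^q,\dots,z_n^q)\big)\le\mu q'^n\Delta q^{n-1}.$$
The last inequality follows from a linear change of variables and Weierstrass preparation. Divide by $(qq')^n$ and let $q'\to\infty$. ∎

**Lemma 2.4.** *Let $A$ be a domain with fraction field $K$, let $E$ be a finite free $A$-module, and let $M_1,\dots,M_t\in\operatorname{End}_A(E)$. For a field $L$ over $A$ and a subspace $U\subseteq L^t$, put*
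$$\rho(U)=\dim_L\sum_{u\in U}\Big(\sum_ju_jM_j\Big)(E\otimes_AL).$$
*Suppose that $c\in\mathbf R$ and $\rho(U)\ge c\dim U$ for all $U\subseteq K^t$. Then there is $0\ne f\in A$ such that the same inequality holds for all subspaces over all fields $L$ over $A_f$.*

Invariance under field extension for problems of this kind also appears in [ST, ST2]. We give a direct proof.

*Proof.* First let $L/K$ be finite, with basis $w_1,\dots,w_n$. Filter $L^t=\bigoplus w_iK^t$ and $E_L=\bigoplus w_iE_K$ by partial sums. Let $Z\subseteq E_L$ be the space of dimension $\rho(U)$ in the statement. Let $U_i\subseteq K^t$ and $Z_i\subseteq E_K$ be the graded pieces of $U$ and $Z$.

If $u\in U$ equals $w_iu'$ modulo lower terms and $v\in E_K$, then $\sum u_jM_jv$ equals $w_i\sum u'_jM_jv$ modulo lower terms. Hence $\dim_KZ_i\ge\rho(U_i)\ge c\dim_KU_i$. Summing and dividing by $n$ gives the inequality over $L$.

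On the Grassmannian of rank $i$ subbundles $\mathcal U\subseteq\mathcal O^t$ over $A$, the function $\rho$ is the rank of a map of vector bundles $\mathcal U\otimes E\to\mathcal O\otimes E$. So the locus $\rho<ci$ is closed. It has no point over a finite extension of $K$, so it misses the generic fibre. By properness, its image is a proper closed subset of $\operatorname{Spec}A$. Choose $f\neq0$ vanishing on these images for $1\le i\le t$. ∎

## 3. A uniform lower bound and semicontinuity

Fix a ring $R$ and a prime $\mathfrak p$ with $s_{\rm rel}(R_{\mathfrak p})>0$. Put $A=R/\mathfrak p$, $K=\operatorname{Frac}A$, $\mathcal O=\widehat{R_{\mathfrak p}}$ and $d=\dim\mathcal O$. Fix a $p$-basis $\Lambda$ of $K$. To *shrink* means to replace $R$ by $R_f$ for some $f\notin\mathfrak p$, and $A$ accordingly.

For a finite set $\lambda\subseteq\Lambda\cap A$, call an $R$-algebra $S$ **$\lambda$-regular** if:

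- $S$ is local and flat over $R$, and $\mathfrak pS\ne S$;
- $F=S/\mathfrak pS$ is regular, and $\lambda$ is independent in $F$.

This property is preserved by completion. The algebra $\mathcal O$ is $\lambda$-regular.

By (F1), $\mathcal O$ is a Cohen–Macaulay domain. The Cohen–Gabber theorem [ILO, Exposé IV, Théorème 2.1.1] provides a coefficient field $\sigma:K\to\mathcal O$ and parameters $\xi_1,\dots,\xi_d$ such that $K[[X]]\to\mathcal O$, $X_i\mapsto\xi_i$, is finite and generically étale. This extension is free, say of rank $\mu$.

Choose a composition series of $\mathcal O/(\xi)$ passing through its socle, and lift generators of its successive factors to $\beta_1,\dots,\beta_\mu$. These form a $K[[X]]$-basis of $\mathcal O$. In $\mathcal O/(\xi)$, the first $t$ of them span the socle, for some $t$, and the first $\mu-1$ span the maximal ideal. Write
$$\beta_i\beta_j=\sum_lc_{ijl}\beta_l,\qquad c_{ijl}\in K[[X]].$$
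The discriminant $D$ of this basis is nonzero. Let $\Delta$ be its order.

The next lemma transfers this multiplication table, to any finite order, to all complete $\lambda$-regular algebras at once.

**Lemma 3.1.** *Let $N\ge\Delta+2$. After shrinking, there are elements $x_1,\dots,x_d,b_1,\dots,b_\mu\in R$, a power $Q\ge N$ of $p$, and a finite set $\lambda\subseteq\Lambda\cap A$ with the following properties.*

- *(a) The coefficients of the $c_{ijl}$ in degrees $<N$ lie in $A^Q[\lambda]$. Some coefficient of $D$ in degree $\Delta$ is a unit of $A$. The $x_i$ and $b_1,\dots,b_{\mu-1}$ lie in $\mathfrak p$.*
- *(b) Every complete $\lambda$-regular $S$ has a section $\tau:F\to S$ that makes $S$ free over $F[[X]]$, via $X\mapsto x$, with basis $b$. Its structure constants agree modulo $(X)^N$ with the images of the $c_{ijl}$.*

*Proof.* Choose $x,b$ in $R_{\mathfrak p}$ congruent to $\xi,\beta$ modulo $(\xi)^N$. Then $(x)\mathcal O=(\xi)$. Shrink so that:

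- these elements lie in $R$, and $x$ is a regular sequence generating an ideal $I$;
- the ideals $\mathfrak a_i=I+(b_1,\dots,b_i)$ satisfy $\mathfrak a_i/\mathfrak a_{i-1}\cong A$ and $\mathfrak a_\mu=R$.

Choose $Q\ge N$ with $\mathfrak p^{[Q]}\subseteq I^N$. Since $K=K^Q[\Lambda]$, we can choose $\lambda$ and shrink so that (a) holds. Shrinking again, choose $\tilde\lambda_i\in R$ congruent to $\sigma(\lambda_i)$ modulo $I^N\mathcal O$.

Write each coefficient of the $c_{ijl}$ in degree $<N$ as $\gamma=\sum_\alpha a_\alpha^Q\lambda^\alpha$ with $a_\alpha\in A$. Put $\tilde\gamma=\sum_\alpha\tilde a_\alpha^Q\tilde\lambda^\alpha$, where the $\tilde a_\alpha\in R$ are arbitrary lifts. Since $\mathfrak p^{[Q]}\subseteq I^N$, we have $\tilde\gamma\equiv\sigma(\gamma)$ modulo $I^N\mathcal O$. Let $\tilde c_{ijl}\in R[X]$ be the resulting lifts of the truncated series. The congruences
$$b_ib_j\equiv\sum_l\tilde c_{ijl}(x)b_l\pmod{I^N}\tag{3.1}$$
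hold in $\mathcal O$, hence in $R_{\mathfrak p}$, hence in $R$ after shrinking.

Now let $S$ be complete and $\lambda$-regular. Lemma 2.2 gives a section $\tau$ with $\tau(\lambda_i)=\tilde\lambda_i$. As before, $\tau(\gamma)\equiv\tilde\gamma$ modulo $I^NS$.

By flatness, $\mathfrak a_iS/\mathfrak a_{i-1}S\cong F$, generated by $b_i$. So $S/IS$ is $F$-free on $b$. Also $x$ is $S$-regular, so $\operatorname{gr}_{IS}S=(S/IS)[X]$. The map $F[[X]]^\mu\to S$ given by $b$ is therefore an isomorphism on associated graded modules. By completeness it is an isomorphism. The assertion on structure constants follows from (3.1). ∎

In the situation of (b), write $F=L[[y_1,\dots,y_r]]$ and regard $F$ as a subring of $S$ through $\tau$. Then $S$ is Cohen–Macaulay with parameters $(x,y)$, and $\ell(S/(x,y)^{[q]})=\mu q^{d+r}$.

The discriminant is an integer polynomial in the structure constants. So by (a), the discriminant of $b$ has order at most $\Delta$ in $L[[y,X]]$. Lemma 2.3 now gives, for all $J\supseteq(x,y)$ and all $q$,
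$$\Big|\,q^{-d-r}\ell\big(J^{[q]}/(x,y)^{[q]}\big)-\big(e_{HK}((x,y))-e_{HK}(J)\big)\Big|\le\frac{\mu\Delta}{q}.\tag{3.2}$$

**Proposition 3.2.** *Let $\varepsilon>0$. After shrinking, there is a finite set $\lambda\subseteq\Lambda\cap A$ such that every $\lambda$-regular $S$ satisfies*
$$s_{\rm rel}(S)\ge s_{\rm rel}(R_{\mathfrak p})-\varepsilon.$$

*Proof.* Choose $q>1$ with $2\mu\Delta/q\le\varepsilon$. Apply Lemma 3.1 with $N\ge\max(\Delta+2,dq,q)$, and put $n=|\lambda|$. It suffices to treat complete $S$. We keep the notation above.

*The socle.* The constant terms of the $c_{ijl}$ give the multiplication table of $S/(x,y)$. Its socle is the common kernel of multiplication by $b_1,\dots,b_{\mu-1}$. This is the kernel over $L$ of a fixed matrix over $A$. The first $t$ columns of that matrix vanish, and its rank over $K$ is $\mu-t$. Shrink to invert a nonzero minor of this size. Then $b_1,\dots,b_t$ is a basis of the socle for every $S$.

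For $U\subseteq L^t$, let $J_U$ be generated by $(x,y)$ and the elements $\sum_{j\le t}u_jb_j$ with $u\in U$. These are all the ideals between $(x,y)$ and its colon by the maximal ideal.

*The Frobenius power.* Put $m=\mu q^d$. Let $M_j$ be the $m\times m$ matrix of multiplication by $\beta_j^q$ on $\mathcal O/(\xi)^{[q]}$, in the $K$-basis $\xi^\alpha\beta_i$ with all $\alpha_l<q$. Since $(X)^N\subseteq(X)^{[q]}$, its entries lie in $A^Q[\lambda]\subseteq A^q[\lambda]$. By Lemma 3.1(b), the same matrix describes multiplication by $b_j^q$ on $S/(x)^{[q]}=F^m$. Writing $\overline F=F/(y)^{[q]}$, we obtain
$$J_U^{[q]}/(x,y)^{[q]}=\sum_{u\in U}\Big(\sum_ju_j^qM_j\Big)\overline F^{\,m}.\tag{3.3}$$

*Linearization.* Let $A'=A[\lambda^{1/q}]$. Define $\psi:A'\to A$ by $a\mapsto a^q$ and $T_i\mapsto\lambda_i$. Its image is $A^q[\lambda]$, so there are matrices $M'_j$ over $A'$ with $\psi(M'_j)=M_j$. Regard the $M_j'$ as endomorphisms of the finite free $A$-module $E=(A')^m$. Let $\rho$ be the associated function of Lemma 2.4. It does not depend on $S$.

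The same formulas define a local map $F[\lambda^{1/q}]\to F$. By Lemma 2.1, both rings are regular of dimension $r$. The closed fibre is Artinian, so the map is flat [Mat, Theorem 23.1]. Reducing modulo the ideal $(y)$ of the source gives a flat local map of Artinian rings
$$B:=A'\otimes_AL\longrightarrow\overline F .$$
For every finite $B$-module $Z$,
$$q^{-r}\ell(Z\otimes_B\overline F)=q^{-n}\dim_LZ,$$
because both sides are proportional to $\ell_B(Z)$ and equal $1$ for $Z=B$.

By flatness, the module (3.3) is the base change of $\sum_{u\in U}(\sum_ju_jM'_j)B^m$. Consequently
$$q^{-d-r}\ell\big(J_U^{[q]}/(x,y)^{[q]}\big)=q^{-d-n}\rho(U).\tag{3.4}$$

*Conclusion.* Apply (3.2) and (3.4) to $S=\mathcal O$. For all $U\subseteq K^t$ we get
$$q^{-d-n}\rho(U)\ge\big(s_{\rm rel}(R_{\mathfrak p})-\mu\Delta/q\big)\dim U.$$
By Lemma 2.4, after shrinking this holds over every field over $A$. Applying (3.4), (3.2) and (F2) to an arbitrary $S$ gives $s_{\rm rel}(S)\ge s_{\rm rel}(R_{\mathfrak p})-2\mu\Delta/q$. ∎

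**Proof of Theorem B.** Suppose $R$ is J-2. We must show that $W=\{\mathfrak p: s_{\rm rel}(R_{\mathfrak p})>a\}$ is open for each $a\ge0$. By (F3), $W$ is stable under generization. By Nagata's criterion [Mat, Theorem 24.2], it suffices to show that $W$ contains a nonempty open subset of $V(\mathfrak p)$ for each $\mathfrak p\in W$.

Apply Proposition 3.2 with $\varepsilon<s_{\rm rel}(R_{\mathfrak p})-a$. The ring $A[\lambda^{1/p}]$ is finite free over $A$, and its generic fibre is a field. Its singular locus is closed by J-2, so it becomes regular after shrinking. By Lemma 2.1, $R_{\mathfrak q}$ is then $\lambda$-regular for all remaining $\mathfrak q\in V(\mathfrak p)$. All these primes lie in $W$.

For the converse, we first show that nonregular local rings $T$ of a given dimension $d$ have $s_{\rm rel}(T)$ bounded away from $1$. The estimate is the one used in [ST, §3.1].

We may assume $s_{\rm rel}(T)>0$, so that $\widehat T$ is a Cohen–Macaulay normal domain and $d\ge2$. Passing to $T[z]_{\mathfrak mT[z]}$ preserves $s_{\rm rel}$, by Proposition 3.2 and (2.1). So we may assume the residue field is infinite.

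Let $e\geq 2$ be the multiplicity of $T$ and let $\eta=e_{HK}(\mathfrak m)$. Compare $\mathfrak m$ with a minimal reduction, and use the standard bound $e\le d!\,\eta$. This gives
$$1-s_{\rm rel}(T)\ge\frac{\eta-1}{e-1}\ge\frac{1-\eta^{-1}}{d!}.$$
By [AE], formally unmixed nonregular local rings of dimension $d$ satisfy $\eta\ge1+\varepsilon_d$ for a constant $\varepsilon_d>0$. This gives the required bound.

Now let $B$ be a domain that is a finite $R$-algebra. Its signature is $1$ at the generic point, and $\dim B<\infty$. Lower semicontinuity and the bound just proved show that $B$ is regular on a nonempty open set. Since this holds for all such $B$, the ring $R$ is J-2 [Stacks, Tag 07PC]. ∎

**Proof of Corollary B′.** An $F$-rational quasi-excellent local ring is normal, so its completion is a normal domain. It is therefore universally catenary [Mat, Theorem 31.6], hence excellent. By (F1), the $F$-rational locus is $\{s_{\rm rel}>0\}$, which is open by Theorem B. ∎

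## 4. Proof of Theorem A

By (2.1), we need only prove $s_{\rm rel}(S)\ge s:=s_{\rm rel}(R)$, and we may assume $s>0$. Completing $R$ and $S$ preserves the hypotheses, so we may also assume that $R$ is complete.

We use Section 3 with $\mathfrak p=\mathfrak m$, where shrinking has no effect. The letters $\lambda,\lambda',\dots$ denote finite subsets of the $p$-basis $\Lambda$ of $k$. Put $k_\lambda=k(\lambda^{1/p})$. By Lemma 2.1, $S$ is $\lambda$-regular exactly when $R\to S$ is flat and local and $(S/\mathfrak mS)\otimes_kk_\lambda$ is regular. Enlarging $\lambda$ strengthens this condition.

### 4.1. A function on subspaces of the socle

Apply Lemma 3.1 once, with $N=\Delta+2$. This fixes a parameter ideal $I=(x)$ and a finite set $\lambda_*$. Let $V=(I:\mathfrak m)/I$, with a basis represented by $v_1,\dots,v_t\in R$.

Let $(S,\mathfrak n,L)$ be $\emptyset$-regular, and let $y_1,\dots,y_r$ lift a regular system of parameters of its closed fibre. Then $S$ is Cohen–Macaulay, and the socle of $S/(x,y)$ is $V_L=V\otimes_kL$. For $U\subseteq V_L$, let $J_U\supseteq(x,y)$ be the corresponding ideal. Set
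$$h^S_q(U)=q^{-d-r}\ell\big(J_U^{[q]}/(x,y)^{[q]}\big),\qquad h^S(U)=\lim_qh^S_q(U).$$
By (F2), $s_{\rm rel}(S)=\inf_{U\ne0}h^S(U)/\dim U$.

The $R$-module $V_q=(I:\mathfrak m)^{[q]}/I^{[q]}$ is generated by the $v_j^q$ and is killed by $\mathfrak m^{[q]}$. By flatness, the module
$$V_q\otimes_RS/\mathfrak n^{[q]}=V_q\otimes_RS/(y)^{[q]}$$
embeds in $S/(x,y)^{[q]}$ and has length $q^r\ell(V_q)$. Let $Z^S_q(U)$ be its quotient by the elements $\sum_jv_j^q\otimes\tilde u_j^q$, where $\sum_jv_j\otimes u_j\in U$ and $\tilde u_j\in S$ lifts $u_j$. Then
$$h^S_q(U)=q^{-d}\big(\ell(V_q)-q^{-r}\ell(Z^S_q(U))\big).\tag{4.1}$$
In particular, $h^S_q$ does not depend on $y$ and is unchanged by completion. So (3.2) gives
$$|h^S_q(U)-h^S(U)|\le\mu\Delta/q\qquad\text{for every $\lambda_*$-regular }S.\tag{4.2}$$

**Lemma 4.1.** *Let $S$ and $(S',\mathfrak n',L')$ be $\emptyset$-regular.*

- *(a) $h^S(U+U')+h^S(U\cap U')\le h^S(U)+h^S(U')$.*
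- *(b) If $S\to S'$ is a flat local map of $R$-algebras, then $h^{S'}(U_{L'})\le h^S(U)$. Equality holds if $S'/\mathfrak nS'$ is regular.*

*Proof.* Part (a) follows from $(J+J')^{[q]}=J^{[q]}+J'^{[q]}$ and $(J\cap J')^{[q]}\subseteq J^{[q]}\cap J'^{[q]}$.

For (b), put $Z=Z^S_q(U)$ and $M=Z\otimes_SS'$. Then $Z^{S'}_q(U_{L'})=M/\mathfrak n'^{[q]}M$. The fibre $S'/\mathfrak nS'$ is Cohen–Macaulay of dimension $\nu=\dim S'-\dim S$. Lift a system of parameters of this fibre to $w$. Put $\mathfrak a=\mathfrak nS'+(w)$ and $c=\ell(S'/\mathfrak a)$.

The ring $S'/(w)^{[q]}$ is flat over $S$, with closed fibre of length $cq^\nu$. Since $\mathfrak n^{[q]}Z=0$,
$$cq^\nu\ell(Z)=\ell(M/\mathfrak a^{[q]}M)\le c\,\ell(M/\mathfrak n'^{[q]}M).$$
To see the inequality, take Frobenius powers of a composition series from $\mathfrak a$ to $S'$. They filter $M/\mathfrak a^{[q]}M$ with $c$ factors, each a quotient of $M/\mathfrak n'^{[q]}M$.

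If the fibre is regular, we can take $\mathfrak a=\mathfrak n'$, and equality holds. Now use (4.1). ∎

### 4.2. Extensions essentially of finite type

Fix an algebraically closed extension $\mathbb K$ of $k$ of infinite transcendence degree. A **$\lambda$-test** is a $\lambda$-regular algebra essentially of finite type over $R$, together with a $k$-embedding of its residue field into $\mathbb K$.

For two tests $S_1,S_2$, let $S_{12}$ be the localization of $S_1\otimes_RS_2$ at the kernel of its map to $\mathbb K$. Both maps $S_i\to S_{12}$ are flat and local, and they are compatible with the embeddings of residue fields.

**Lemma 4.2.** *Let $S_1$ be a $\lambda$-test. There is $\lambda'\supseteq\lambda$ such that, for every $\lambda'$-test $S_2$, the algebra $S_{12}$ is a $\lambda$-test and $S_1\to S_{12}$ has regular closed fibre.*

*Proof.* Write $F_1,F_2,F_{12}$ for the closed fibres over $R$. Let $E$ be the residue field of the regular local ring $F_1\otimes_kk_\lambda$. It is finitely generated over $k$. So there are finite purely inseparable extensions $k'/k$ and $E'/E$ with $E'$ separable over $k'$ [Stacks, Tag 04KM]. Choose $\lambda'\supseteq\lambda$ and $q>1$ with $k'\subseteq k(\lambda'^{1/q})$.

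Let $S_2$ be a $\lambda'$-test. By Lemma 2.1, $F_2\otimes_kk(\lambda'^{1/q})$ is regular. By flat descent, so is $F_2\otimes_kk'$. Since $E'$ is a localization of a smooth $k'$-algebra, $F_2\otimes_kE'$ is regular. By descent again, $F_2\otimes_kE$ and $F_2\otimes_kL_1$ are regular, where $L_1\subseteq E$ is the residue field of $S_1$.

The closed fibre of $S_1\to S_{12}$ is a localization of $L_1\otimes_kF_2$, so it is regular. The flat local map $F_1\otimes_kk_\lambda\to F_{12}\otimes_kk_\lambda$ has regular source, and its closed fibre is a localization of $E\otimes_kF_2$. So its target is regular. ∎

When a subspace $W\subseteq V_{\mathbb K}$ is defined over the residue field of a test $S$, write $h^S(W)$ for the value on the corresponding subspace. Call $W$ **$\lambda$-bad** if it is defined over the residue field of some $\lambda$-test $S$ with
$$h^S(W)<s\dim W.$$
The collection of $\lambda$-bad subspaces decreases as $\lambda$ grows.

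**Proposition 4.3.** *For some $\lambda$, there are no $\lambda$-bad subspaces.*

*Proof. Step 1: each fixed $W$ fails to be $\lambda$-bad for some $\lambda$.*

Choose a finitely generated extension of $k$ in $\mathbb K$ over which $W$ is defined. Let $S_1$ be a local ring of a polynomial algebra over $R$ with this residue field. It is a $\lambda$-test for every $\lambda$. So Proposition 3.2 gives $s_{\rm rel}(S_1)\ge s$.

Take $\lambda'$ from Lemma 4.2 for the $\emptyset$-test $S_1$. Let $S_2$ be any $\lambda'$-test over whose residue field $W$ is defined. Then $S_1\to S_{12}$ has regular closed fibre. So does $S_2\to S_{12}$, since $S_{12}$ is a localization of a polynomial algebra over $S_2$. By Lemma 4.1(b),
$$h^{S_2}(W)=h^{S_{12}}(W)=h^{S_1}(W)\ge s\dim W.$$
Thus $W$ is not $\lambda'$-bad.

*Step 2: stabilization.*

Suppose that $\lambda$-bad subspaces exist for every $\lambda$. Their least dimension is nondecreasing in $\lambda$ and is at most $t$. Hence it has a constant value $\delta$ for all $\lambda$ containing some $\lambda_0$.

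For $\lambda\supseteq\lambda_0$, let $W_\lambda$ be the sum of all $\lambda$-bad subspaces of dimension $\delta$. These spaces decrease as $\lambda$ grows. After enlarging $\lambda_0$, they all equal one space $W$. By Step 1, after enlarging $\lambda_0$ again, $W$ is not $\lambda_0$-bad.

*Step 3: contradiction.*

Choose a $\lambda_0$-bad subspace $U_1\subseteq W$ of largest dimension, and a $\lambda_0$-test $S_1$ witnessing that it is bad. Then $U_1\ne W$. Take $\lambda'\supseteq\lambda_0$ from Lemma 4.2 for $S_1$.

Since $W_{\lambda'}=W$, there is a $\lambda'$-bad subspace $U_2\subseteq W$ of dimension $\delta$ that is not contained in $U_1$. Let $S_2$ be a $\lambda'$-test witnessing this.

The algebra $S_{12}$ is a $\lambda_0$-test. Put $g(U)=h^{S_{12}}(U)-s\dim U$. By Lemma 4.1(b), $g(U_1)<0$ and $g(U_2)<0$. Since $\dim(U_1\cap U_2)<\delta$, we have $g(U_1\cap U_2)\ge0$. Lemma 4.1(a) now gives
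$$g(U_1+U_2)\le g(U_1)+g(U_2)-g(U_1\cap U_2)<0.$$
So $U_1+U_2\subseteq W$ is $\lambda_0$-bad and strictly contains $U_1$. This contradicts the choice of $U_1$. ∎

### 4.3. Arbitrary extensions

**Lemma 4.4.** *Let $(S,\mathfrak n,L)$ be $\lambda$-regular, let $U\subseteq V_L$, and fix $q$. There are a $\lambda$-regular algebra $S_1$ essentially of finite type over $R$, with residue field $L_0$, and a subspace $U_0\subseteq V_{L_0}$ such that*
$$\dim U_0=\dim U,\qquad h_q^{S_1}(U_0)=h^S_q(U).$$

*Proof.* We may assume that $S$ is complete. Write $R=k[[z_1,\dots,z_n]]/(g_1,\dots,g_a)$.

*A presentation of $S$.* A coefficient field of $S$ gives a surjection $B=L[[z,y]]\to S$, with $y=y_1,\dots,y_r$ as above. By formal smoothness of $k$ over $\mathbf F_p$, lift $k\to S$ to $\varphi:k\to B$. Extend it continuously to $k[[z]]$ by $z\mapsto z$. This map is flat by [Mat, Theorem 23.1].

Thus $B/(\varphi(g))\to S$ is a surjection of flat local $R$-algebras that is an isomorphism on closed fibres. By flatness and Nakayama's lemma, it is an isomorphism.

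*Reducing the residue field.* Fix $N\ge\max(2,(n+r)q)$. Choose a finite presentation matrix $\Theta$ of $V_q$ on the generators $v_j^q$, and lift its entries to $k[[z]]$. Choose $Q\ge N$ and a finite set $\lambda'\supseteq\lambda$ such that $k^Q[\lambda']$ contains all coefficients in degrees $<N$ of the $g_i$ and of these entries.

Choose a subfield $L_0\subseteq L$, finitely generated over $k$, such that:

- $U=U_0\otimes_{L_0}L$ for some $U_0\subseteq V_{L_0}$;
- $L_0$ contains the coefficients in degrees $<N$ of $\varphi(\alpha)$, for each $\alpha\in\lambda'$.

A field is formally étale over the subfield generated by a $p$-basis [Mat, §26]. Hence the inclusion $k\to L_0$ has a lift $\varphi_0:k\to B_0=L_0[[z,y]]$ that agrees with $\varphi$ on $\lambda'$ modulo $(z,y)^N$. The two maps also agree modulo $(z,y)^N$ on $k^Q$, and therefore on $k^Q[\lambda']$.

Extend $\varphi_0$ to $k[[z]]$ and put $S_0=B_0/(\varphi_0(g))$, with maximal ideal $\mathfrak n_0$. This is a flat local $R$-algebra with closed fibre $L_0[[y]]$. There is a ring isomorphism
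$$(S_0/\mathfrak n_0^N)\otimes_{L_0}L\cong S/\mathfrak n^N$$
that matches the images of $z$, of $\lambda$ and of $\Theta$.

Since $N\ge2$, a relation among the differentials of $\lambda$ at the closed point of $L_0[[y]]$ would give one for $L[[y]]$. So $S_0$ is $\lambda$-regular.

The module $Z^S_q(U)$ is presented over $S/\mathfrak n^{[q]}$ by $\Theta$ and the columns $(u_j^q)_j$, where $u$ runs through a basis of $U_0$. The same description holds for $Z_q^{S_0}(U_0)$. Both maximal ideals are generated by $n+r$ elements, so their $N$th powers lie in their $q$th Frobenius powers. Hence the two modules have the same length. By (4.1), $h_q^{S_0}(U_0)=h_q^S(U)$.

*Algebraization.* Map a polynomial algebra over $R$ to $S_0$, sending its variables to the $y_i$ and to lifts of finitely many field generators of $L_0/k$. Let $P$ be its localization at the preimage of $\mathfrak n_0$. Then $\widehat P\to S_0$ is surjective.

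Both closed fibres are regular, and $S_0$ is $R$-flat. So the kernel is generated by elements $f_1,\dots,f_c$ that map to part of a regular system of parameters of $\widehat P/\mathfrak m\widehat P$. Choose $f'_i\in P$ congruent to $f_i$ modulo the $N$th power of the maximal ideal.

Then $S_1=P/(f')$ is flat over $R$, with regular closed fibre of dimension $r$. Moreover $S_1/\mathfrak n_1^N\cong S_0/\mathfrak n_0^N$ as $R$-algebras. So $S_1$ is $\lambda$-regular, and (4.1) gives $h_q^{S_1}(U_0)=h_q^{S_0}(U_0)$. ∎

**Proof of Theorem A.** Choose $\lambda\supseteq\lambda_*$ as in Proposition 4.3, and set $k_1=k_\lambda$. Let $S$ be $\lambda$-regular and let $U\subseteq V_L$.

For each $q$, take $S_1$ and $U_0$ from Lemma 4.4. Embedding $L_0$ in $\mathbb K$ makes $S_1$ a $\lambda$-test, so $h^{S_1}(U_0)\ge s\dim U$. Applying (4.2) to both $S$ and $S_1$ gives
$$h^S(U)\ge s\dim U-2\mu\Delta/q.$$
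Let $q\to\infty$. By (F2), $s_{\rm rel}(S)\ge s$. ∎

**Proof of Corollary A′.** Take $k_1$ from Theorem A for $R_{\mathfrak q}$. For all sufficiently small cofinite $\Gamma$, the ideal $\mathfrak qR^\Gamma$ is prime, and $\kappa(\mathfrak q^\Gamma)$ is linearly disjoint from $k_1$ over $\kappa(\mathfrak q)$; see [HH94, Lemma 6.13] and [L, Lemma 2.2]. The flat local map $R_{\mathfrak q}\to R^\Gamma_{\mathfrak q^\Gamma}$ then has closed fibre $\kappa(\mathfrak q^\Gamma)$, whose tensor product with $k_1$ is a field. Apply Theorem A. ∎

## 5. The Hochster–Yao signature

We use standard facts on cyclic algebras and Severi–Brauer varieties from [GS]. Let $X$ be a Severi–Brauer variety of dimension $p-1$ over a field $k$. Put
$$G(X)=\bigoplus_{j\ge0}H^0(X,\omega_X^{-2j}),$$
and let $R(X)$ be its localization at the homogeneous maximal ideal $\mathfrak m$.

**Proposition 5.1.** *If $X(k)\ne\emptyset$, then $s_{\rm rat}(R(X))=\frac{p+1}{2p}$. Otherwise $s_{\rm rat}(R(X))\ge\frac{p+2}{2p}$.*

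*Proof.* Over $\overline k$, the ring $G=G(X)$ becomes the Veronese subring $T^{(2p)}$ of $T=\overline k[z_1,\dots,z_p]$. In particular, it is Cohen–Macaulay.

Let $x$ be a homogeneous system of parameters of $G$. Identify the socle of $G/(x)$ with the socle $V$ of $H^p_{\mathfrak m}(G)$. After extension to $\overline k$, the graded dual of $H^p_{\mathfrak m}(G)$ is $\bigoplus_{j\ge0}T_{p+2pj}$, which is generated by $T_p$. Hence
$$V=H^p_{\mathfrak m}(G)_{-1}=H^{p-1}(X,\omega_X^2)=H^0(X,\omega_X^{-1})^*,\qquad V_{\overline k}=T_p^*.$$

Let $0\ne u\in V$. Extension to $\overline k$ preserves the relevant colengths. The ring $T$ is regular and has rank $2p$ over $T^{(2p)}$, and $T/(x)T$ embeds in $H^p_{(z)}(T)$. Therefore
$$e_{HK}((x))-e_{HK}((x,u))=\frac{\ell\big((x,u)T/(x)T\big)}{2p}=\frac{\dim_{\overline k}Tu}{2p}.$$
Here $T$ acts on the functional $u\in T_p^*$ by contraction.

We have $T_iu\ne0$ exactly for $0\le i\le p$. So $\dim Tu\ge p+1$, with equality exactly when $p-1$ independent linear forms annihilate $u$. This says that $u$ is a scalar multiple of evaluation at a point of $\mathbf P^{p-1}_{\overline k}$. Equivalently, the $k$-point $[u]$ lies on the anticanonical embedding of $X$ in the projective space of lines in $V$. Such a $u$ exists exactly when $X(k)\ne\emptyset$. Now apply (F2). ∎

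**Proof of Theorem C.** Let $k=\mathbf F_p(a,b,w_1,w_2,\dots)$ be a rational function field. Consider the cyclic algebra of degree $p$ with generators $i,j$ and relations
$$i^p-i=a,\qquad j^p=b,\qquad jij^{-1}=i+1.$$
The $b$-adic valuation is inert in the degree $p$ extension $k(i)/k$. So norms have valuation divisible by $p$, and $b$ is not a norm. The algebra is therefore nonsplit, and its Severi–Brauer variety $X$ has no $k$-point.

(a) The separable extension $k(i)$ splits the algebra. By Proposition 5.1, the finite étale local map $R(X)\to R(X_{k(i)})$ strictly lowers $s_{\rm rat}$.

(b) Put $c_m=b(w_m^p-w_m+a)$. The field $k$ is separable algebraic over the rational function field $\mathbf F_p(a,b,c_1,c_2,\dots)$. So $\Lambda=\{a,b,c_1,c_2,\dots\}$ is a $p$-basis of $k$.

In the cyclic algebra,
$$\big((w_m+i)j\big)^p=b\prod_{\nu\in\mathbf F_p}(w_m+i+\nu)=c_m.$$
Thus $k(c_m^{1/p})$ embeds as a subfield of degree $p$, and so it splits the algebra. Every cofinite $\Gamma\subseteq\Lambda$ contains some $c_m$. Hence $X$ has a point over $k^\Gamma=k(\Gamma^{1/p^\infty})$.

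Perform the $\Gamma$-construction over the complete local ring $k$. Then $G(X)^\Gamma=G(X_{k^\Gamma})$, and Proposition 5.1 gives
$$\sup_\Gamma s_{\rm rat}\big(R(X_{k^\Gamma})\big)=\frac{p+1}{2p}<\frac{p+2}{2p}\le s_{\rm rat}(R(X)).$$

(c) The same relations define an Azumaya algebra over $B=\mathbf F_p[a,b,b^{-1}]$. Let $\mathcal X$ be its Severi–Brauer scheme, and put
$$\mathcal G=\bigoplus_{j\ge0}H^0(\mathcal X,\omega_{\mathcal X/B}^{-2j}).$$
This ring is of finite type over $\mathbf F_p$. Let $Z\cong\operatorname{Spec}B$ be the vertex section of $\operatorname{Spec}\mathcal G$. At the generic point of $Z$, Proposition 5.1 gives $s_{\rm rat}\ge\frac{p+2}{2p}$.

A closed point of $Z$ has finite residue field $\kappa$. By Wedderburn's theorem and Hensel's lemma, the Azumaya algebra splits over the completed local ring $\kappa[[y_1,y_2]]$ of $B$. The completed local ring of $\mathcal G$ is therefore $\widehat{R(\mathbf P^{p-1}_\kappa)}[[y_1,y_2]]$. By (2.1) and Proposition 5.1, it has $s_{\rm rat}\le\frac{p+1}{2p}$.

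The set $\{s_{\rm rat}>\frac{p+1}{2p}\}$ thus contains the generic point of $Z$ but none of its closed points. So it is not open. ∎

The variety in (b) has a point over every $k^\Gamma$ but none over $k$. This also answers the question in [L, Remark 2.4] negatively.

## References

- [AE] I. Aberbach and F. Enescu, *Lower bounds for Hilbert–Kunz multiplicities in local rings of fixed dimension*, Michigan Math. J. 57 (2008).
- [GS] P. Gille and T. Szamuely, *Central Simple Algebras and Galois Cohomology*, Cambridge University Press.
- [HH90] M. Hochster and C. Huneke, *Tight closure, invariant theory, and the Briançon–Skoda theorem*, J. Amer. Math. Soc. 3 (1990).
- [HH94] M. Hochster and C. Huneke, *F-regularity, test elements, and smooth base change*, Trans. Amer. Math. Soc. 346 (1994).
- [HY] M. Hochster and Y. Yao, *The F-rational signature and drops in the Hilbert–Kunz multiplicity*, Algebra Number Theory 16 (2022), 1777–1809.
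- [ILO] L. Illusie, Y. Laszlo and F. Orgogozo (eds.), *Travaux de Gabber sur l'uniformisation locale et la cohomologie étale des schémas quasi-excellents*, Astérisque 363–364 (2014).
- [L] S. Lyu, *The gamma-construction and permanence properties of the (relative) F-rational signature*, arXiv:2210.08581.
- [LM] S. Lyu and C. Meng, *Uniform bounds in excellent $\mathbf F_p$-algebras and applications to semi-continuity*, arXiv:2503.13846.
- [Mat] H. Matsumura, *Commutative Ring Theory*, Cambridge University Press.
- [QSS] E. Quinlan-Gallego, A. Simpson and A. K. Singh, *Flat morphisms with regular fibers do not preserve F-rationality*, arXiv:2307.03785.
- [ST] I. Smirnov and K. Tucker, *The theory of F-rational signature*, arXiv:1911.02642.
- [ST2] I. Smirnov and K. Tucker, *The asymptotic surjective number and F-surjective signature*, arXiv:2610.22104.
- [Stacks] The Stacks Project Authors, *The Stacks Project*.
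- [V] J. D. Vélez, *Openness of the F-rational locus and smooth base change*, J. Algebra 172 (1995).
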